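\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}
\renewcommand{\theproblem}{\Alph{problem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ec}{ec}

\title{Exact hyperplane covers of the hypercube\\ with $k$ points removed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ec(n,k)$ be the number of hyperplanes needed, in the worst case, to cover all vertices of the $n$-dimensional hypercube except for $k$ prescribed vertices, which must remain uncovered. Aaronson, Groenland, Grzesik, Johnston and Kielak [\emph{Discrete Math.}, 2021] asked whether there is an absolute constant $C$ such that $\ec(n,k)\le n+C$ for every fixed $k$ and all large $n$. We show that there is, and we find the exact value: $\ec(n,k)=n-1$ for every $k\ge2$ and all sufficiently large $n$. We also prove that $n$ hyperplanes suffice whenever the removed vertices span an affine subspace of dimension $d$ and $n\ge 7\cdot4^d$.
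\end{abstract}

\section{Introduction}
How many hyperplanes does it take to cover the hypercube $\HH^n=\{0,1\}^n$ if $k$ given vertices have to be left uncovered? Two are enough for $k=0$. For $k=1$, Alon and F\"uredi \cite{AF} proved that a family of hyperplanes which misses exactly one vertex has at least $n$ members, and this is sharp. Larger values of $k$ were investigated by Aaronson, Groenland, Grzesik, Johnston and Kielak \cite{AGGJK}. They define the exact cover number $\ec(B)$ of $B\subseteq\HH^n$ to be the least number of affine hyperplanes in $\R^n$ whose union meets $\HH^n$ in precisely $B$, and they set
\[
\ec(n,k)=\max\{\ec(\HH^n\setminus S):S\subseteq\HH^n,\ |S|=k\}.
\]
They proved that $\ec(n,k)=n-1$ for $k\in\{2,3,4\}$ and $n\ge3$, using a computer search when $k=4$, and that
\[
n-\log_2k\le\ec(n,k)\le n-2^k+\ec(2^k,k)
\]
for $n\ge2^k$. They also showed \cite[Theorem 2]{AGGJK} that, for all $n\ge1$,
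\begin{equation}\label{eq:worst}
\frac{2^{n-2}}{n^2}\le\max_{B\subseteq\HH^n}\ec(B)\le\frac{2^{n+1}}{n}.
\end{equation}
Johnston \cite{Johnston} recently proved that the lower bound in \eqref{eq:worst} has the right order, and Diamond and Yehudayoff \cite{DY} gave explicit sets with exponentially large exact cover number. Thus $\ec(n,k)$ can be far larger than $n$ when $k$ grows with $n$, and the following problem asks whether any of this excess survives when $k$ is fixed.

\begin{problem}[Problem 1 in \cite{AGGJK}]\label{prob:main}
Does there exist an absolute constant $C$ such that, for each $k$, we have $\ec(n,k)\le n+C$ for all sufficiently large $n$?
\end{problem}

A natural attempt at a negative answer is to take a set $S$ whose complement is hard to cover and to pad its points with zeros. In an early version of \cite{AGGJK} it was conjectured that each new coordinate raises the exact cover number by exactly one. Wagner \cite{Wagner} disproved this with an example in dimension six, which left Problem~\ref{prob:main} open.

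In Section~\ref{sec:n} we show that the answer is positive, with $C=0$. By the dimension of a set we mean the dimension of its affine hull.

\begin{theorem}\label{thm:n}
If $S\subseteq\HH^n$ is a non-empty set of dimension $d$ and $n\ge7\cdot4^d$, then $\ec(\HH^n\setminus S)\le n$. In particular, $\ec(n,k)\le n$ for all $n\ge7\cdot4^{k-1}$.
\end{theorem}

We deduce this from a result about padded sets (Theorem~\ref{thm:padding}). It says that a set in $\HH^r$ whose complement needs $m$ hyperplanes loses all of its excess over the dimension once $3rm$ zeros have been appended.

In Section~\ref{sec:nminus1} we save one more hyperplane, which determines $\ec(n,k)$.

\begin{theorem}\label{thm:exact}
For every $k\ge2$ there is an $n_0(k)$ such that $\ec(n,k)=n-1$ for all $n\ge n_0(k)$.
\end{theorem}

Both proofs use lists of affine functions whose values are merely permuted as we move from one vertex to another. Lists with this property, built from binary expansions, occur in the skew covers of Ivanisvili, Klein and Vershynin \cite{IKV} and in the covers of $\HH^n\setminus\{0\}$ found by Nagy \cite{Nagy}. Our main tool is a ``switch'' (Lemma~\ref{lem:switch}), which multiplies arbitrarily many coordinates by a common coordinate at the price of a single extra hyperplane.

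\section{Framework and notation}\label{sec:framework}
We write $[n]=\{1,\dots,n\}$ and $|x|=x_1+\dots+x_n$, and $e_1,\dots,e_n$ are the standard basis vectors. It is convenient to work with affine functions in place of hyperplanes.

\begin{definition}
The \textbf{uncovered set} of a finite list $F$ of affine functions on $\R^n$ is
\[
U(F)=\{x\in\HH^n:f(x)\ne0\text{ for all }f\in F\}.
\]
For non-empty $S\subseteq\HH^n$, let $h(S)$ be the least length of a list $F$ with $U(F)=S$.
\end{definition}

If $U(F)$ is non-empty, then any constant function in $F$ is non-zero and can be deleted. Hence $h(S)=\ec(\HH^n\setminus S)$. Permuting the coordinates, or reflecting one of them by $x_i\mapsto1-x_i$, does not change $h(S)$.

In \cite{AGGJK}, a coordinate which is constant or repeated on $S$ is removed using one hyperplane. The same can be done for any coordinate which depends affinely on the others.

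\begin{observation}\label{obs:graph}
Suppose that $x_n=L(x_1,\dots,x_{n-1})$ for all $x\in S\subseteq\HH^n$, where $L$ is affine. Let $S'$ be the projection of $S$ to the first $n-1$ coordinates, so that $|S'|=|S|$. If $U(F)=S'$, then appending $x_n+L-1$ to $F$ gives a list on $\R^n$ with uncovered set $S$.
\end{observation}

Indeed, for $x'\in S'$ we have $L(x')\in\{0,1\}$, so the new function is non-zero at the vertex $(x',x_n)$ exactly when $x_n=L(x')$.

We need one further symmetry, which is familiar from threshold logic \cite{GT}. With $\oplus$ denoting addition modulo 2, define an involution of $\HH^n$ by
\[
\rho(x)=(x_1,\ x_1\oplus x_2,\ \dots,\ x_1\oplus x_n).
\]

\begin{lemma}\label{lem:rho}
For non-empty $S\subseteq\HH^n$, the sets $S$ and $\rho(S)$ have the same dimension, and $h(S)=h(\rho(S))$.
\end{lemma}
\begin{proof}
Put $\chi_j(x)=1-2x_j$. Every affine function has a unique expression $f=\alpha_0+\sum_{j=1}^n\alpha_j\chi_j$. Let $f^*$ be obtained by exchanging $\alpha_0$ and $\alpha_1$. For $x\in\HH^n$,
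\[
f^*(\rho(x))=\alpha_1+\alpha_0\chi_1(x)+\sum_{j\ge2}\alpha_j\chi_1(x)\chi_j(x)=\chi_1(x)f(x).
\]
So $f$ vanishes at $x$ if and only if $f^*$ vanishes at $\rho(x)$, which gives $h(S)=h(\rho(S))$. Moreover, $f\mapsto f^*$ is a linear bijection from the affine functions vanishing on $S$ to those vanishing on $\rho(S)$, so the two sets have the same dimension.
\end{proof}

This lets us restrict attention to sets padded with zeros. The pigeonhole step below is adapted from \cite{AGGJK}, and the last step parameterises a subspace as the graph of a linear map, as in Melo and Winter \cite{MW}.

\begin{lemma}\label{lem:reduce}
Let $S\subseteq\HH^n$ have dimension $d\ge1$, and let $N\ge0$ be an integer with $n\ge2^d(N+1)$. Then there is a set $S'\subseteq\HH^d$ with $|S'|=|S|$ and
\[
h(S)\le h\left(S'\times\{0\}^N\right)+n-d-N.
\]
\end{lemma}
\begin{proof}
After reflections we may assume that $0\in S$. Choose $d$ points of $S$ which form a basis of its span. The restriction of a coordinate to $S$ is determined by its values at these points, so there are at most $2^d$ different restrictions. Hence some $N+1$ coordinates, say $x_1,\dots,x_{N+1}$, agree on $S$. By Lemma~\ref{lem:rho} we may replace $S$ by $\rho(S)$. We still have $0\in S$, and now $x_2,\dots,x_{N+1}$ vanish on $S$.

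Choose $d$ coordinates which form a basis for the linear functionals on the span of $S$, and let $S'$ be the projection of $S$ to them. None of them is among $x_2,\dots,x_{N+1}$. On $S$, each of the remaining $n-d-N$ coordinates is a linear function of the chosen $d$. We remove these remaining coordinates one at a time using Observation~\ref{obs:graph}.
\end{proof}

\section{Covers with $n$ hyperplanes}\label{sec:n}
Suppose that $f_1,\dots,f_m$ have uncovered set $S\subseteq\HH^r$ and that we append coordinates $w_1,\dots,w_m$. The obvious way to obtain $S\times\{0\}^m$ uses both $f_i(x)$ and $1-w_i$ for every $i$. The product $(1-w_i)f_i(x)$ would do the work of both. It is not affine, but it becomes affine if the products $x_jw_i$ are available as further coordinates. We will see that, for each $j$, all $m$ of these products can be created with a total loss of one hyperplane.

We start with a list of $m$ functions which can be used to compare two Hamming weights. For $i\in[m]$ and $a\in\R^m$, let
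\[
p_i(a)=a_1+\dots+a_{i-1}+(m+1-i)(1-a_i).
\]

\begin{lemma}\label{lem:compare}
For every $a\in\HH^m$, the numbers $p_1(a),\dots,p_m(a),|a|$ are $0,1,\dots,m$ in some order.
\end{lemma}
\begin{proof}
For $i\in[m+1]$, put $s_i=a_1+\dots+a_{i-1}$ and $J_i=\{s_i,\dots,s_i+m+1-i\}$. Let $i\le m$. If $a_i=1$, then $p_i(a)$ is the smallest element of $J_i$, and if $a_i=0$, then it is the largest. In both cases $J_{i+1}=J_i\setminus\{p_i(a)\}$. The lemma follows since $J_1=\{0,\dots,m\}$ and $J_{m+1}=\{|a|\}$.
\end{proof}

For example, if $m=2$, then $p_1=2-2a_1$ and $p_2=1+a_1-a_2$ take the following values.
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$a$ & $00$ & $01$ & $10$ & $11$\\
\hline
$p_1(a)$ & 2 & 2 & 0 & 0\\
$p_2(a)$ & 1 & 0 & 2 & 1\\
\hline
$|a|$ & 0 & 1 & 1 & 2\\
\hline
\end{tabular}
\end{center}
In general, for $a,y\in\HH^m$, the $m$ functions $|y|-p_i(a)$ are all non-zero if and only if $|y|=|a|$. The next lemma combines two such comparisons.

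\begin{lemma}\label{lem:switch}
For every $m\ge1$ there is a list of $2m+1$ affine functions of $(z,a,b,y)\in\R\times\R^m\times\R^m\times\R^m$, with integer coefficients, whose uncovered set is
\[
\left\{\big(z,\ zw,\ (1-z)w,\ 0\big):z\in\{0,1\},\ w\in\HH^m\right\}.
\]
\end{lemma}
\begin{proof}
We take the functions
\begin{align}
&|y|-p_i(a)-z &&(i\in[m]),\label{eq:sw1}\\
&|y|-p_i(b)-(1-z) &&(i\in[m]),\label{eq:sw2}\\
&|a|-|b|-1+2z.\label{eq:sw3}
\end{align}
Consider a vertex with $z=0$. By Lemma~\ref{lem:compare}, the functions \eqref{eq:sw1} are all non-zero if and only if $|y|=|a|$. Likewise, the functions \eqref{eq:sw2} are all non-zero if and only if $|y|=0$ or $|y|=|b|+1$. So the first $2m$ functions leave uncovered precisely the vertices with
\[
|y|=|a|=0\qquad\text{or}\qquad|y|=|a|=|b|+1.
\]
The function \eqref{eq:sw3} equals $-|b|-1\ne0$ in the first case and vanishes in the second. Hence the uncovered vertices with $z=0$ are those with $a=y=0$.

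Replacing $(z,a,b)$ by $(1-z,b,a)$ exchanges \eqref{eq:sw1} with \eqref{eq:sw2} and changes the sign of \eqref{eq:sw3}. The uncovered vertices with $z=1$ are therefore those with $b=y=0$.
\end{proof}

We call this list a \textbf{switch} of width $m$ with control $z$. It leaves a set of $2^{m+1}$ vertices in a cube of dimension $3m+1$, so it eliminates $2m$ coordinates using $2m+1$ hyperplanes. We can now prove the result on padded sets.

\begin{theorem}\label{thm:padding}
Let $r\ge1$, let $S\subseteq\HH^r$ be non-empty and let $m=h(S)$. Then
\[
h\left(S\times\{0\}^{n-r}\right)\le n\qquad\text{for all }n\ge r+3rm.
\]
\end{theorem}
\begin{proof}
By Observation~\ref{obs:graph} with $L=0$, it is enough to consider $n=r+3rm$. There is nothing to prove if $m=0$, so let $m\ge1$. Choose functions
\[
f_i(x)=\alpha_{i0}+\sum_{j=1}^r\alpha_{ij}x_j\qquad(i\in[m])
\]
with uncovered set $S$. Split the $3rm$ new coordinates into blocks $a^j,b^j,y^j$ of length $m$, for $j\in[r]$, and write $w^j=a^j+b^j$. We build our list in three steps.
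\begin{itemize}
\item For each $j\in[r]$, take a switch on $(x_j,a^j,b^j,y^j)$. The vertices which remain uncovered correspond to arbitrary choices of $x\in\HH^r$ and $w^1,\dots,w^r\in\HH^m$, with $a^j=x_jw^j$, $b^j=(1-x_j)w^j$ and $y^j=0$.
\item Add the functions $w^j_i+w^{j+1}_i-1$ for $i\in[m]$ and $j\in[r-1]$. Of the vertices above, this leaves those for which $w^1,\dots,w^r$ have a common value $w$.
\item For each $i\in[m]$, add the affine function
\[
f_i(x)-\alpha_{i0}w^1_i-\sum_{j=1}^r\alpha_{ij}a^j_i.
\]
On the remaining vertices $a^j_i=x_jw_i$, so this function equals $(1-w_i)f_i(x)$. These $m$ values are all non-zero if and only if $w=0$ and $x\in S$.
\end{itemize}
When $w=0$, all the new coordinates are zero. The uncovered set is therefore $S\times\{0\}^{3rm}$, and the number of functions is
\[
r(2m+1)+(r-1)m+m=r+3rm=n.\qedhere
\]
\end{proof}

Restricting a cover to the face $\HH^r\times\{0\}^{n-r}$ shows that $h(S\times\{0\}^{n-r})\ge m$. The conclusion of Theorem~\ref{thm:padding} thus requires $n\ge m$, and for every $S$ the condition on $n$ is best possible up to a factor $O(r)$.

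\begin{proof}[Proof of Theorem~\ref{thm:n}]
If $d=0$, we may assume that $S=\{0\}$ and use the hyperplanes $x_i=1$. Let $d\ge1$ and put $N=6\cdot2^d$. Then $n\ge7\cdot4^d\ge2^d(N+1)$, so Lemma~\ref{lem:reduce} provides a set $S'\subseteq\HH^d$. The upper bound in \eqref{eq:worst} gives $3d\,h(S')\le N$, and hence $h(S'\times\{0\}^N)\le d+N$ by Theorem~\ref{thm:padding}. It follows that $h(S)\le n$. For the last assertion, note that a set of $k$ points has dimension at most $k-1$.
\end{proof}

\section{Covers with $n-1$ hyperplanes}\label{sec:nminus1}
In the previous section we paid for a switch on each of the $r$ original coordinates. To do better, we will use a switch only to split $S$ into two parts which both have at least two points, and we will deal directly with the sets which cannot be split. The difficulty is that the two parts may be handled by quite different lists, which then have to be merged. Throughout this section, affine functions have rational coefficients.

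\begin{definition}\label{def:system}
A \textbf{system} for $S\subseteq\HH^r$ is a list $F$ of affine functions of $(x,u)\in\R^r\times\R^N$, for some $N\ge0$, such that $U(F)=S\times\{0\}^N$. We call $u_1,\dots,u_N$ its \textbf{padding variables} and $|F|-N$ its \textbf{cost}. A system for $\HH^r$ of cost $0$ is \textbf{neutral}.
\end{definition}

\begin{definition}\label{def:profile}
The \textbf{direction} of a function $v\cdot x+\lambda\cdot u+\gamma$ in a system is the vector $v\in\Q^r$. The \textbf{profile} $\pi(F)$ of a system $F$ is the multiset of lines $\Q v$, with one line for each function in $F$ whose direction $v$ is non-zero.
\end{definition}

Given two systems $F$ and $G$ with the same $r$, let $F\sqcup G$ be their concatenation, where the variables $x$ are shared and the padding variables are kept disjoint. Costs and profiles add under this operation. If $G$ is neutral, then $F\sqcup G$ is a system for the same set as $F$, with the same cost. For instance, the single function $u_1-1$ is a neutral system with empty profile, so we can always increase the number of padding variables.

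Call a list $g_1,\dots,g_N$ of affine functions on $\R^r$ \textbf{permuting} if its values at each $x\in\HH^r$ are $1,\dots,N$ in some order. For such a list the functions
\begin{equation}\label{eq:neutral}
|u|-g_i(x)\qquad(i\in[N],\ u\in\R^N)
\end{equation}
form a neutral system. We first show that these systems can contain any direction many times.

\begin{lemma}\label{lem:permuting}
For all $v\in\Z^r$ and $M\ge0$, there is an integer $c$ and a permuting list which contains the functions $v\cdot x+c+s$ for $s=0,\dots,M$.
\end{lemma}
\begin{proof}
We use induction on the number of non-zero entries of $v$. For $v=0$, take the constants $1,\dots,M+1$. Otherwise, choose $j$ with $v_j\ne0$ and let $g_1,\dots,g_N$ be a suitable list for $v-v_je_j$. Put $(\alpha,t)=(v_j,x_j)$ if $v_j>0$, and $(\alpha,t)=(-v_j,1-x_j)$ if $v_j<0$. Consider the functions
\[
g_i+\alpha t\quad(i\in[N])\qquad\text{and}\qquad s+N(1-t)\quad(s\in[\alpha]).
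\]
When $t=0$, the first group takes the values $1,\dots,N$ and the second takes $N+1,\dots,N+\alpha$. When $t=1$, the first takes $\alpha+1,\dots,\alpha+N$ and the second takes $1,\dots,\alpha$. So the new list is permuting. It contains the required functions because $\alpha t$ differs from $v_jx_j$ by a constant.
\end{proof}

Since rescaling a function does not change its zeros, the profile only records directions up to scalars. This freedom allows us to make any two profiles equal at no cost.

\begin{lemma}\label{lem:balance}
For any systems $F_0$ and $F_1$ for subsets of $\HH^r$, there are neutral systems $G_0$ and $G_1$ such that $\pi(F_0\sqcup G_0)=\pi(F_1\sqcup G_1)$.
\end{lemma}
\begin{proof}
Regard profiles as elements of the free abelian group $A$ on the lines through the origin in $\Q^r$, and let $\Lambda$ be the subgroup generated by the profiles of neutral systems. The neutral systems include the empty list and are closed under $\sqcup$, so every element of $\Lambda$ has the form $\pi(G_1)-\pi(G_0)$ with $G_0,G_1$ neutral. It therefore suffices to prove that $\Lambda=A$.

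For $v\in\Q^r\setminus\{0\}$, let $\langle v\rangle$ be the class of the line $\Q v$ in $A/\Lambda$, and put $\langle0\rangle=0$. We claim that
\begin{equation}\label{eq:relation}
q\langle v+\alpha e_j\rangle+\langle v-q\alpha e_j\rangle=(q+1)\langle v\rangle
\end{equation}
for all $v\in\Q^r$, $j\in[r]$, $\alpha\in\Q\setminus\{0\}$ and integers $q\ge1$. After multiplying $v$ and $\alpha$ by the same non-zero scalar, we may assume that $v\in\Z^r$ and that $\alpha$ is a positive integer. By Lemma~\ref{lem:permuting}, some permuting list contains the functions $\ell_s=v\cdot x+c+s\alpha$ for $s=0,\dots,q$. Replace $\ell_s$ by $\ell_s+\alpha x_j$ for $s<q$, and replace $\ell_q$ by $\ell_q-q\alpha x_j$. This changes nothing when $x_j=0$, and it permutes these $q+1$ values cyclically when $x_j=1$. Hence the new list is also permuting. Subtracting the profiles of the two neutral systems given by \eqref{eq:neutral} proves \eqref{eq:relation}.

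Now suppose that $\langle v\rangle=0$. Applying \eqref{eq:relation} once with $(q,\alpha)$ and once with $(1,q\alpha)$ gives
\begin{equation}\label{eq:scale}
\langle v+q\alpha e_j\rangle=-\langle v-q\alpha e_j\rangle=q\langle v+\alpha e_j\rangle.
\end{equation}

We show that $\langle w\rangle=0$ for every $w\in\Q^r$, by induction on the number $p$ of non-zero entries of $w$. This holds by definition for $p=0$, so let $p\ge1$. If $w_j\ne0$, the induction hypothesis allows us to apply \eqref{eq:scale} with $v=w-w_je_j$ and $\alpha=w_j$. Thus, for vectors with $p$ non-zero entries, multiplying one of these entries by a positive integer $q$ multiplies the class by $q$. Doubling the $p$ entries in turn, we find
\[
\langle w\rangle=\langle2w\rangle=2^p\langle w\rangle.
\]
So $(2^p-1)\langle w\rangle=0$ for \emph{every} rational vector $w$ with $p$ non-zero entries. Given such a $w$, obtain $w'$ by dividing one of its non-zero entries by $2^p-1$. Then $\langle w\rangle=(2^p-1)\langle w'\rangle=0$, as required.
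\end{proof}

Once the profiles agree, a single switch merges the two systems.

\begin{lemma}\label{lem:merge}
Suppose that $S_0,S_1\subseteq\HH^r$ both have systems of cost at most $c$. Then $(S_0\times\{0\})\cup(S_1\times\{1\})\subseteq\HH^{r+1}$ has a system of cost at most $c+1$.
\end{lemma}
\begin{proof}
Let $F_0$ and $F_1$ be the two systems. By adding copies of the constant function $1$, we may assume that both have cost exactly $c$. By Lemma~\ref{lem:balance} we may assume that they have the same profile, and by adding padding variables we may assume that both have the same number $N\ge1$ of them. Each list now has $N+c$ functions, and so they also have equally many functions of direction $0$. After reordering the functions and multiplying them by non-zero scalars, we can write the members of $F_\varepsilon$, for $\varepsilon\in\{0,1\}$, as
\[
f^\varepsilon_i(x,u)=v_i\cdot x+\lambda^\varepsilon_i\cdot u+\gamma^\varepsilon_i\qquad(i\in[N+c]),
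\]
where $v_i$ does not depend on $\varepsilon$.

Write the points of $\HH^{r+1}$ as $(x,z)$. Take a switch of width $N$ on $(z,a,b,y)$, together with the affine functions
\[
f_i=v_i\cdot x+\lambda^0_i\cdot b+\lambda^1_i\cdot a+(1-z)\gamma^0_i+z\gamma^1_i\qquad(i\in[N+c]).
\]
When $z=0$, the switch leaves the vertices with $a=y=0$. On these $f_i=f^0_i(x,b)$, so we are left with exactly those for which $x\in S_0$ and $b=0$. When $z=1$, the switch leaves the vertices with $b=y=0$. On these $f_i=f^1_i(x,a)$, so we are left with exactly those for which $x\in S_1$ and $a=0$. We have constructed a system for the required set, with padding variables $a,b,y$ and cost $(2N+1)+(N+c)-3N=c+1$.
\end{proof}

It remains to see that the sets which cannot be split have a very simple form.

\begin{proposition}\label{prop:cost}
Every $S\subseteq\HH^r$ with $|S|\ge2$ has a system of cost at most $r-1$.
\end{proposition}
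\begin{proof}
We use induction on $r$. If $r=1$, then $S=\HH^1$ and the empty list will do. For $r\ge2$ we distinguish three cases, permuting and reflecting coordinates freely.
\begin{itemize}
\item Suppose that $S$ has dimension less than $r$. Then $S$ lies in a rational hyperplane, so on $S$ one coordinate is a rational affine function of the others. Deleting this coordinate gives a subset of $\HH^{r-1}$ of the same size, which has a system of cost at most $r-2$. By Observation~\ref{obs:graph}, one more function turns this into a system for $S$.
\item Suppose that some coordinate takes each of the values $0$ and $1$ at least twice on $S$. The two corresponding slices of $S$ have systems of cost at most $r-2$, and we apply Lemma~\ref{lem:merge}.
\item Otherwise, $S$ has dimension $r$, so no coordinate is constant on $S$, and every coordinate takes one of its two values exactly once. After reflections, each coordinate equals $1$ at exactly one point of $S$. Different coordinates do so at different points, since $S$ does not lie in a hyperplane $x_i=x_j$. Hence $S\subseteq\{0,e_1,\dots,e_r\}$, and equality holds because $|S|\ge r+1$. The functions $|x|-j$ for $j=2,\dots,r$ form a system for $S$ with no padding variables and cost $r-1$.\qedhere
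\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
There are finitely many sets $S'\subseteq\HH^d$ with $|S'|=k$ and $1\le d\le k-1$. By Proposition~\ref{prop:cost}, we can choose $N=N(k)$ such that each of them has a system of cost at most $d-1$ with exactly $N$ padding variables. Thus $h(S'\times\{0\}^N)\le N+d-1$ for all of these sets.

Let $n\ge n_0(k)=2^{k-1}(N+1)$ and let $S\subseteq\HH^n$ have size $k$. Its dimension $d$ lies between $1$ and $k-1$, so Lemma~\ref{lem:reduce} gives
\[
h(S)\le(N+d-1)+(n-d-N)=n-1.
\]

For the lower bound we use the argument given for $k=4$ in \cite{AGGJK}. Let $S$ consist of the origin and $k-1$ vertices with $x_1=1$. Adding the hyperplane $x_1=1$ to an exact cover of $\HH^n\setminus S$ gives a family which misses only the origin. By the theorem of Alon and F\"uredi, $h(S)+1\ge n$.
\end{proof}

\section{Conclusion}
Theorem~\ref{thm:exact} settles the case of fixed $k$, but we do not know how large $n$ really has to be, and we have not estimated the value of $n_0(k)$ which its proof gives. For the weaker bound $\ec(n,k)\le n$, Theorem~\ref{thm:n} shows that it is enough for $n$ to be exponential in $k$. In the other direction, padding the sets which give the lower bound in \eqref{eq:worst} shows that, for infinitely many $k$, this bound fails for some $n=\Omega(k/\log^2k)$.

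\begin{problem}
Can $n_0(k)$ in Theorem~\ref{thm:exact} be taken to be polynomial in $k$?
\end{problem}

One can also ask about individual sets. The proof of the lower bound applies whenever some point of $S$ lies outside the affine hull of the others, so every such set of size $k\ge2$ has $\ec(\HH^n\setminus S)=n-1$ for $n\ge n_0(k)$. For a general non-empty $S\subseteq\HH^r$, the product of the functions in a system of cost $c$ agrees on the cube with $P(x)\prod_{i=1}^N(1-u_i)$, where $P$ is a multilinear polynomial which is non-zero exactly on $S$. Since the product has degree at most $N+c$, the uniqueness of multilinear representations gives $\deg P\le c$. In other words, the cost is at least the nondeterministic degree of $S$ in the sense of de Wolf \cite{deWolf}.

\begin{problem}
Does every non-empty $S\subseteq\HH^r$ have a system whose cost equals the least degree of a polynomial which is non-zero on $S$ and vanishes on $\HH^r\setminus S$?
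\end{problem}

\end{document}
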